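\documentclass[reqno]{amsart}
\usepackage[left=3.1cm,right=3.1cm,bottom=4cm]{geometry}
\usepackage{amssymb,bm,hyperref}
\newcommand{\R}{\mathbb{R}}\newcommand{\T}{\mathbb{T}}\newcommand{\Z}{\mathbb{Z}}
\def\C{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}\newcommand{\W}{\mathcal{W}}\newcommand{\D}{\mathcal{D}}
\newcommand{\CN}{(\C^{\times})^N}\newcommand{\QN}{(\overline{\Q}^{\times})^N}
\newcommand{\bxi}{{\bm\xi}}\newcommand{\balpha}{{\bm\alpha}}\newcommand{\btheta}{{\bm\theta}}
\newcommand{\bzeta}{{\bm\zeta}}\newcommand{\bk}{{\bm k}}
\newcommand{\z}{{\bm z}}\newcommand{\x}{{\bm x}}\newcommand{\n}{{\bm n}}
\newcommand{\s}{{\bm s}}\newcommand{\0}{{\bm 0}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
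\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The rate of equidistribution for each test function]{The rate of equidistribution of Galois orbits\\ for each H\"older test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each H\"older continuous test function on the $N$-dimensional algebraic torus we determine, up to logarithmic factors, the best possible error term in Bilu's equidistribution theorem. It is an explicit functional of one-sided approximation, built from the Lipschitz and $H^{1/2}$ seminorms. The upper bound holds for all bounded test functions and dispenses with the Fourier summability assumed by Carneiro and Das. The lower bound shows, among other things, that no amount of smoothness improves the exponent $1/2$. We also prove that the optimal exponent for the angular discrepancy is $1/2$ in every dimension, which answers a question of these authors.
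\end{abstract}

\maketitle

\section{Introduction}
Bilu's theorem \cite{Bilu} says that the average of a test function over the conjugates of a sufficiently generic point of small height in $\QN$ is close to its average over the unit polycircle. How close depends on the function. In this paper we compute that dependence, from above and from below, one function at a time.

\smallskip

Effective upper bounds for $N=1$ were found by Petsche \cite{P}, Favre and Rivera-Letelier \cite{FR}, Pritsker \cite{Pr}, and Baker and Masser \cite{BM}. D'Andrea, Narv\'aez-Clauss and Sombra \cite{DNS} treated all $N$ by expanding the test function in characters and applying a one-dimensional estimate to each of them. Our starting point is the paper of Carneiro and Das \cite{CD}, who refined this approach and obtained the exponent $\gamma\le 1/2$ for functions whose derivative of order $\gamma$ has an absolutely summable Fourier expansion. Absolute summability is expensive in high dimension: for a general H\"older function of exponent $\gamma$, smoothing and summing over characters gives only the exponent $\gamma/(N+1)$. By a different route, Yap \cite{Yap} obtained effective bounds for general canonical heights, for $C^3$ test functions and points outside a hypersurface.

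\subsection{Background}
We keep most of the notation of \cite{CD}. For $\bxi=(\xi_1,\dots,\xi_N)\in\QN$ let $h(\bxi)=\sum_j h(\xi_j)$ be the sum of the absolute logarithmic Weil heights, let $S$ be the Galois orbit of $\bxi$, and let $\mu_S$ be the uniform probability measure on $S$. With $\T=\R/\Z$, we use coordinates $(\btheta,\s)\in\T^N\times\R^N$ on $\CN$, where $z_j=e^{2\pi i\theta_j+s_j}$. We identify $\T^N$ with the polycircle $\{\s=\0\}$, call $\lambda$ its Haar probability measure, and write $F_\0$ for the restriction to $\T^N$ of a function $F$ on $\CN$. The error term is
\[
\E(F,\bxi):=\left|\int F\,\d\mu_S-\int F\,\d\lambda\right|.
\]

\begin{theorem}[Bilu]
If $h(\bxi_k)\to0$ and no proper algebraic subgroup contains infinitely many terms of the sequence $\{\bxi_k\}$, then $\E(F,\bxi_k)\to0$ for all bounded continuous $F$.
\end{theorem}

Our test functions will be real. We call $F$ \emph{symmetric} if $F(\overline{\z})=F(\z)$. Replacing $F$ by $\frac12(F(\z)+F(\overline\z))$ does not change $\E(F,\bxi)$, so only the symmetric part of $F$ matters.

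Write $\bxi^\n=\xi_1^{n_1}\cdots\xi_N^{n_N}$. The estimates of \cite{CD} involve the generalized degree of \cite{DNS}, through
\[
\D(\bxi):=\min_{\n\ne\0}\|\n\|_1\deg(\bxi^\n),\qquad h_\D(\bxi):=h(\bxi)+\frac{\log(2\D(\bxi))}{3\D(\bxi)}.
\]
For instance, \cite[Corollary 6]{CD} states that for continuous $F$ and $0<\gamma\le1/2$,
\begin{equation}\label{CDbound}
\E(F,\bxi)\le\bigg(2^\gamma\sup_{\btheta,\,\s\ne\0}\frac{|F(\btheta,\s)-F_\0(\btheta)|}{|\s|^\gamma}+24^\gamma\sum_{\n}\big|\widehat{F_\0}(\n)\big|\,\|\n\|_1^\gamma\bigg)h_\D(\bxi)^\gamma,
\end{equation}
and \cite[Theorems 2 and 5]{CD} allow more general weights in the sum.

We need two more invariants. The \emph{obstruction index} $\omega(\bxi)$ is the least total degree of a non-zero polynomial in $\Q[z_1,\dots,z_N]$ that vanishes at $\bxi$, and we put
\[
h_\omega(\bxi):=h(\bxi)+\frac{\log(2\omega(\bxi))}{3\omega(\bxi)}.
\]
For $N=1$ we have $h_\omega=h_\D$. As in \cite{DH}, let $\delta(\bxi)$ be the least $\|\n\|_1$ with $\n\neq\0$ and $\bxi^\n=1$, so that $\delta(\bxi)=\infty$ when the coordinates are multiplicatively independent. Since $\D(\bxi)\le\delta(\bxi)$,
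\begin{equation}\label{deltaD}
h(\bxi)+1/\delta(\bxi)\le 5\,h_\D(\bxi).
\end{equation}

\subsection{The rate of equidistribution of a test function}
Call $\Psi:(0,\infty)\to[0,\infty)$ \emph{admissible} if $\Psi(\eta)$ is non-decreasing and $\Psi(\eta)/\eta$ is non-increasing. The rates in \eqref{CDbound} and in \cite[Theorems 2 and 5]{CD} are of this type. For bounded $F$ there is a smallest admissible $\Psi$ such that $\E(F,\bxi)\le\Psi(h_\D(\bxi))$ for all $\bxi$, namely
\[
\W(F,\eta):=\sup_{\bxi\in\QN}\frac{\E(F,\bxi)}{\max\{1,\,h_\D(\bxi)/\eta\}}.
\]
Thus $\W(F,\cdot)$ is the best effective form of Bilu's theorem for the function $F$.

We compare it with a purely analytic quantity. Give $\CN$ the distance that the exponential map induces from the Euclidean distance on $\C^N$. For $g:\T^N\to\R$ let
\[
[g]:=\Big(\sum_{\n\in\Z^N}\|\n\|_1\,|\widehat g(\n)|^2\Big)^{1/2}
\]
be its $H^{1/2}$ seminorm, and define
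\begin{equation}\label{defK}
K(F,\eta):=\inf_{G^-\le F\le G^+}\bigg\{\int(G^+-G^-)\,\d\lambda+\sum_{\pm}\Big(\sqrt\eta\,\big[G^\pm_\0\big]+\eta\Lip(G^\pm)\Big)\bigg\},
\end{equation}
where $G^\pm$ run over Lipschitz functions on $\CN$. The function $K(F,\cdot)$ is admissible. Throughout the paper, $A$ is an exponent depending only on $N$, and all implied constants may depend on $N$. Our main result is the following.

\begin{theorem}\label{main}
Let $F:\CN\to\R$ be bounded, symmetric, and H\"older continuous with some exponent $\gamma>0$. Then, for all sufficiently small $\eta>0$,
\[
\frac{K(F,\eta)}{\log(1/\eta)}\ \lesssim_\gamma\ \W(F,\eta)\ \lesssim\ K(F,\eta)\,\log^A(1/\eta).
\]
\end{theorem}

Each half has a more precise and more general form.

\subsubsection{Upper bounds}
In terms of the obstruction index no logarithm is lost.

\begin{theorem}\label{upper}
Let $\bxi\in\QN$.
\begin{enumerate}
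\item[(i)] For every bounded Borel function $F:\CN\to\R$ we have $\E(F,\bxi)\lesssim K\big(F,h_\omega(\bxi)\big)$.
\item[(ii)] If $\eta\ge h(\bxi)+1/\delta(\bxi)$, in particular if $\eta\ge5h_\D(\bxi)$, then $h_\omega(\bxi)\lesssim\eta\log^A(2+1/\eta)$.
\end{enumerate}
\end{theorem}

For Lipschitz $F$, the choice $G^\pm=F$ gives $\E(F,\bxi)\lesssim[F_\0]\,h_\omega(\bxi)^{1/2}+\Lip(F)\,h_\omega(\bxi)$. Here the $\ell^1$ norm of the sequence $\widehat{F_\0}(\n)\|\n\|_1^{1/2}$ in \eqref{CDbound} has become its $\ell^2$ norm. For $N=1$ this inequality is essentially due to Favre and Rivera-Letelier \cite{FR}. By (ii), for multiplicatively independent coordinates the error is bounded in terms of the height alone.

\begin{corollary}\label{holder}
Let $0<\gamma<1$ and $p=1/(1-\gamma)$. Let $F$ be a bounded Borel function, and suppose that there is $M\in L^p(\T^N)$ such that, for almost every $\x\in\T^N$,
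\[
|F(\z)-F(\x)|\le M(\x)\dist(\z,\x)^\gamma\quad\text{for all }\z\in\CN.
\]
Then for $0<\eta\le1/2$ we have
\[
K(F,\eta)\lesssim_\gamma\|M\|_{p}\cdot
\begin{cases}\eta^\gamma&\text{if }\gamma<1/2,\\ \sqrt{\eta\log(1/\eta)}&\text{if }\gamma=1/2,\\ \sqrt\eta&\text{if }\gamma>1/2,\end{cases}
\]
and the same bound holds for $\E(F,\bxi)$ whenever $h_\omega(\bxi)\le\eta$.
\end{corollary}

If the constant in \eqref{CDbound} is finite, the hypothesis holds with $M$ constant. So the exponent $\gamma$ of \cite{CD} persists in every dimension for all H\"older functions, and even for many discontinuous ones. For the functions that \eqref{CDbound} does cover, that bound keeps two advantages: its constants are explicit, and it avoids the logarithm of Theorem \ref{upper}(ii).

\subsubsection{Lower bounds}
Conversely, a good rate of equidistribution forces regularity. Let $\osc(F,\varepsilon)$ be the supremum of $|F(\z)-F(\z')|$ over $\dist(\z,\z')\le\varepsilon$.

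\begin{theorem}\label{lower}
Let $F:\CN\to\R$ be bounded, continuous and symmetric, and let $0<\varepsilon\le\eta\le1/2$. Then
\begin{equation}\label{low1}
K(F,\eta)\lesssim\log(1/\varepsilon)\,\W(F,\eta)+\osc(F,\varepsilon)
\end{equation}
and
\begin{equation}\label{low2}
\inf_{v\in C^\infty(\T^N)}\bigg\{\|F_\0-v\|_{1}+\sqrt{\frac{\eta}{\log(1/\eta)}}\;[v]\bigg\}\lesssim\W(F,\eta).
\end{equation}
\end{theorem}

Since $|\widehat{F_\0}(\n)|\le\|F_\0-v\|_1+[v]\,\|\n\|_1^{-1/2}$, we obtain the next statement at once.

\begin{corollary}\label{saturation}
For such $F$ and $\eta$, and every $\n\ne\0$,
\[
\W(F,\eta)\gtrsim\big|\widehat{F_\0}(\n)\big|\,\min\bigg\{1,\sqrt{\frac{\eta\|\n\|_1}{\log(1/\eta)}}\bigg\}.
\]
In particular, if $\E(F,\bxi)\lesssim_F h_\D(\bxi)^\gamma$ holds for all $\bxi$ with some $\gamma>1/2$, then $F_\0$ is constant.
\end{corollary}

In \cite{CD} the exponent $1/2$ appears as the limit of the method, and the examples of sharpness given there have $F_\0$ constant. Corollary \ref{saturation} shows that this limit is intrinsic, even for $F=\cos2\pi\theta_1$. Applied to $\sum_{k\ge0}2^{-k\gamma}\cos(2\pi2^k\theta_1)$, it also shows that purely angular functions attain all the exponents in Corollary \ref{holder}.

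\smallskip

The upper bound follows the principle of Szpiro, Ullmo and Zhang \cite{SUZ} and Yuan \cite{Y}, also used in \cite{Yap}: one perturbs a norm by the test function and looks for a small integer polynomial. Our task is to estimate the cost of the perturbation sharply. For the lower bound, a duality theorem of Balla\"y \cite{Ba} and Qu and Yin \cite{QY} traps a multiple of $F$ between $\log|Q_+|$ and $-\log|Q_-|$, for two integer polynomials $Q_\pm$. The product $Q_+Q_-$ is then small on the polycircle, and we deduce the regularity of $F$ from this. The argument does not exhibit the extremal points. For related duality results in dimension one see \cite{Sm,BMQS}.

\subsection{Appendices}
Appendix \ref{AppA} determines the angular discrepancy up to logarithms, including for small boxes. Appendix \ref{AppB} contains two elementary lemmas on the seminorm $[\,\cdot\,]$. We have not been able to remove the logarithms from Theorem \ref{main}. Appendix \ref{AppC} shows that replacing $h_\omega$ by $h_\D$ in Theorem \ref{upper}(i) would improve Dobrowolski's bound in Lehmer's problem.

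\subsection{A word on notation}
The letter $C$ denotes constants depending only on $N$, and $X\lesssim Y$ means $X\le CY$; further dependence is shown by subscripts. For functions, $\|\cdot\|_p$ is the norm of $L^p(\lambda)$, and integrals with no measure displayed are with respect to $\lambda$. For $y>0$, $P_y$ is the convolution on $\T^N$ with the product of $N$ Poisson kernels of radius $e^{-y}$. It is a positive operator with multiplier $e^{-y\|\n\|_1}$. We use freely that the logarithmic Mahler measure $m(Q)=\int\log|Q|$ of a non-zero integer polynomial is non-negative, and that
\begin{equation}\label{radial}
\int\|\s\|_1\,\d\mu_S\le 2h(\bxi),
\end{equation}
which follows from $h(\xi_j)=h(\xi_j^{-1})$.

\section{Consequences of Minkowski's theorem}\label{SecMink}

Let $V_k$ be the complex span of the monomials $\z^\n$ with $\|\n\|_\infty\le k$. This section is devoted to the following construction.

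\begin{proposition}\label{small}
Let $g:\T^N\to\R$ be even with $\Lip(g)\le1$, and let $L\ge2$ be an integer. There is a non-zero $Q\in V_{2L}$ with integer coefficients such that, for all $\z\in\CN$ and $\x\in\T^N$,
\[
\frac1L\log|Q(\z)|\le g(\x)-\int g+C\Big([g]^2+\dist(\z,\x)+\frac{\log L}{L}\Big).
\]
\end{proposition}

The Poisson extension of a Lipschitz function need not be Lipschitz, so we first correct $g$ by solving an obstacle problem.

\begin{lemma}\label{weight}
For $g$ as above and $y>0$, there is an even function $w\le g$ on $\T^N$ with
\begin{equation}\label{good}
\Lip(w)\le C,\qquad P_yw\le w+Cy,
\end{equation}
and with $\int(g-w)\le[g]^2$ and $[w]\lesssim[g]$.
\end{lemma}

\begin{proof}
Put $g_0=g$ and $g_{k+1}=\max\{g,P_yg_k-y\}$. These functions are even and $1$-Lipschitz, increase with $k$, and are at most $\max g$. Their limit satisfies $g^*=\max\{g,P_yg^*-y\}$. The function $a=g^*-g\ge0$ is $2$-Lipschitz, is at most the diameter of $\T^N$, and $(I-P_y)g^*=-y$ wherever $a>0$. The form $B(f_1,f_2)=\int f_1\,(I-P_y)f_2$ is symmetric and positive semidefinite, so
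\[
y\int a=-B(a,a)-B(a,g)\le\tfrac14B(g,g)\le\tfrac14\,y\,[g]^2.
\]

We now push $g^*$ back below $g$. Fix a smooth even $\beta:\R^N\to[0,1]$ with $\beta(\0)=1$. Put $b_0=0$ and $b_t(\btheta)=t\beta(\btheta/t)$ for $0<t\le\operatorname{diam}\T^N$. We take the support of $\beta$ so small that $b_t$ is a function on $\T^N$ supported within distance $t/4$ of the origin. Then $\Lip(b_t)\lesssim1$ and
\[
\sum_\n\|\n\|_1|\widehat{b_t}(\n)|=t^N\sum_\n\|t\n\|_1|\widehat\beta(t\n)|\lesssim1,
\]
whence $P_yb_t\ge b_t-Cy$. Both this inequality and the Lipschitz bound pass to the even function
\[
\psi(\btheta)=\sup_{\btheta'}\,b_{a(\btheta')}(\btheta-\btheta').
\]
Clearly $\psi\ge a$. A non-zero term in the supremum has $\dist(\btheta,\btheta')\le a(\btheta')/4$, so that $a(\btheta')\le2a(\btheta)$. Hence $\psi\le2a$. Thus $w=g^*-\psi$ satisfies \eqref{good} and $g-a\le w\le g$. Finally, \eqref{interp2} gives $[w]^2\lesssim\int a+[g]^2\lesssim[g]^2$.
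\end{proof}

\begin{lemma}\label{growth}
Let $w$ satisfy \eqref{good} with $y=1/L$. Let $Q\in V_{2L}$ and $M=\max_{\T^N}|Q|e^{-Lw}$. Then
\begin{equation}\label{BW}
|Q(\z)|\lesssim M\exp\big(Lw(\x)+CL\dist(\z,\x)\big)\qquad(\z\in\CN,\ \x\in\T^N)
\end{equation}
and
\begin{equation}\label{Nik}
M^2\lesssim L^N\int|Q|^2e^{-2Lw}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $Q\neq0$. By iteration, $P_yw\le w+Cy$ for every positive multiple $y$ of $1/L$. Suppose first that $|s_j|=y$ for all $j$. As $z_j^{\pm2L}Q$ is a polynomial in $z_j^{\pm1}$, the Poisson inequality in each variable gives
\[
\log|Q(\btheta,\s)|\le2NLy+P_y(\log|Q|)(\btheta)\le\log M+Lw(\btheta)+CLy.
\]
For general $\s$, choose such a $y$ with $\|\s\|_\infty<y\le\|\s\|_\infty+1/L$. In logarithmic coordinates, $\log|Q|$ is plurisubharmonic and bounded above on the product of the strips $|s_j|\le y$. Apply the Poisson inequality for a strip in each variable. The harmonic measure of the strip has first moment $O(y)$ about its base point, and $w$ is Lipschitz. Hence the last bound holds on the whole product, with a larger $C$. This proves \eqref{BW}.

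If $M$ is attained at $\x$, then \eqref{BW} gives $|Q|\lesssim|Q(\x)|$ within distance $1/L$ of $\x$. By Cauchy's estimates, $|Q|\ge|Q(\x)|/2$ within distance $1/(CL)$. Integrating over this ball of $\T^N$ gives \eqref{Nik}.
\end{proof}

The remaining step is an inequality in the spirit of the strong Szeg\H{o} theorem. We obtain it by differentiating a Gram determinant with respect to the weight, a device familiar from \cite{BB}, and then averaging over the degree.

\begin{proof}[Proof of Proposition \ref{small}]
Take $w$ from Lemma \ref{weight} with $y=1/L$. For $0\le t\le1$, let $D_k(t)$ be the logarithm of the Gram determinant of the monomial basis of $V_k$ in $H_t=L^2(e^{-2tLw}\lambda)$. Let $\Pi_k$ be the orthogonal projection of $H_t$ onto $V_k$. Then $D_k(0)=0$, $D_k'(0)=-2L\dim V_k\int w$, and
\[
D_k''(t)=4L^2\big(\tr(\Pi_kw^2\Pi_k)-\tr((\Pi_kw\Pi_k)^2)\big)=4L^2\,\|(I-\Pi_k)w\Pi_k\|_{\rm HS}^2 .
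\]
Choose an $H_t$-orthonormal basis $\{e_j\}$ of $V_{2L}$ adapted to the flag $V_0\subset V_1\subset\cdots$, and let $k_j$ be least with $e_j\in V_{k_j}$. Since $tw$ also satisfies \eqref{good}, inequality \eqref{Nik} implies that $\sum_j|e_j|^2e^{-2tLw}\lesssim L^N$ on $\T^N$. Let $w_r$ be the part of the Fourier series of $w$ with $\|\n\|_\infty\le r$. For $k\ge k_j$ we have $w_{k-k_j}e_j\in V_k$. Therefore
\begin{align*}
\sum_{k=0}^{2L}\|(I-\Pi_k)w\Pi_k\|_{\rm HS}^2&=\sum_j\sum_{k=k_j}^{2L}\|(I-\Pi_k)we_j\|_{H_t}^2\le\sum_{r\ge0}\sum_j\|(w-w_r)e_j\|_{H_t}^2\\
&\lesssim L^N\sum_{r\ge0}\|w-w_r\|_2^2=L^N\sum_\n\|\n\|_\infty|\widehat w(\n)|^2\le L^N[w]^2 .
\end{align*}
So some $k\in(L,2L]$ has $\int_0^1D_k''(t)\,\d t\lesssim L^{N+1}[w]^2$. As $\dim V_k\ge L^N$, Taylor's formula gives
\[
\frac{D_k(1)}{\dim V_k}\le-2L\int w+CL[w]^2\le-2L\int g+CL[g]^2 .
\]
The Gram matrix is real because $w$ is even. By Minkowski's theorem there is a non-zero $Q\in V_k$ with integer coefficients and $\|Q\|_{H_1}^2\le\dim V_k\cdot\exp(D_k(1)/\dim V_k)$. Now apply \eqref{Nik}, \eqref{BW} and $w\le g$.
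\end{proof}

\section{Proofs of Theorem \ref{upper} and Corollary \ref{holder}}

In this section $h$, $\omega$ and $h_\omega$ are evaluated at $\bxi$.

\subsection{Proof of Theorem \ref{upper}(i)}
\subsubsection{The angular part}
Let $g$, $L$ and $Q$ be as in Proposition \ref{small}. The order of vanishing $T\ge0$ of $Q$ is the same at all points of $S$. We use the following theorem of Waldschmidt \cite{W} and Skoda \cite{Sk}: if $\omega_1$ is the least degree of a hypersurface containing a finite set in $\C^N$, then a non-zero polynomial vanishing to order $T$ on that set has degree at least $T\omega_1/N$. The ideal of $S$ is defined over $\Q$, so here $\omega_1=\omega$. Applying the theorem to $(z_1\cdots z_N)^{2L}Q$ we get
\[
T\le4N^2L/\omega.
\]

Choose a multi-index $\bk$ of length $T$ for which $R=\z^{\bk}\partial^{\bk}Q/\bk!$ does not vanish at $\bxi$. Then $R\in V_{2L}$ has integer coefficients, so $\log|R(\bxi)|_v\le2L\sum_j\big|\log|\xi_j|_v\big|$ at each finite place $v$. The product formula yields
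\[
\int\log|R|\,\d\mu_S\ge-4Lh .
\]
For $\balpha=(\btheta,\s)\in S$, Cauchy's estimate on the polydisc $|z_j-\alpha_j|\le|\alpha_j|/(2\omega)$ gives
\[
\frac1L\log|R(\balpha)|\le\frac TL\log(2\omega)+g(\btheta)-\int g+C\Big([g]^2+\|\s\|_1+\frac1\omega+\frac{\log L}L\Big).
\]
Average over $S$, use \eqref{radial}, and let $L\to\infty$. Doing the same with $-g$, we find
\begin{equation}\label{quad}
\Big|\int g(\btheta)\,\d\mu_S-\int g\Big|\lesssim h_\omega+[g]^2 .
\end{equation}
The assumption that $g$ is even can be dropped, since passing to the even part preserves the left side and increases neither $\Lip(g)$ nor $[g]$. For any non-constant Lipschitz $g$, apply \eqref{quad} to $tg$ with $t=\min\{1/\Lip(g),\,\sqrt{h_\omega}/[g]\}$. This gives
\begin{equation}\label{bern}
\Big|\int g(\btheta)\,\d\mu_S-\int g\Big|\lesssim\sqrt{h_\omega}\,[g]+h_\omega\Lip(g).
\end{equation}

\subsubsection{Conclusion}
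If $G$ is Lipschitz on $\CN$, then \eqref{radial} and \eqref{bern} give $\E(G,\bxi)\lesssim\sqrt{h_\omega}\,[G_\0]+h_\omega\Lip(G)$. If $G^-\le F\le G^+$, then
\[
\E(F,\bxi)\le\int(G^+-G^-)+\E(G^+,\bxi)+\E(G^-,\bxi).
\]
Taking the infimum over $G^\pm$ proves (i). \qed

\subsection{Proof of Theorem \ref{upper}(ii)}
Let $\Phi\in\Q[\z]$ have degree $\omega$ and vanish at $\bxi$, and let $V\subset\CN$ be its zero set. A torsion coset is a translate of a subtorus, possibly trivial, by a torsion point. Amoroso and David \cite{AD} proved that there is $\kappa=\kappa(N)$ such that
\begin{equation}\label{AD}
h(\bxi)\gtrsim\omega^{-1}\log^{-\kappa}(3\omega)
\end{equation}
unless $\bxi$ lies in a torsion coset contained in $V$; see \cite{AV} for an explicit version. The next lemma handles the remaining case.

\begin{lemma}\label{torsion}
If $\bxi$ lies in a torsion coset contained in $V$, then $\delta(\bxi)\lesssim\omega\log^3(3\omega)$.
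\end{lemma}

\begin{proof}
Let $1\le X<\delta(\bxi)$. Torsion points are Zariski dense in the coset, so $V$ contains a torsion point $\bzeta$ with $\delta(\bzeta)>X$. Let $\Gamma$ be a minimal subgroup of $\langle\bzeta\rangle$ on which no character $\z^\n$ with $0<\|\n\|_1\le X$ is trivial. Write $\Gamma=\langle\bzeta^b\rangle$, where $b$ is the index of $\Gamma$.

By minimality, for each prime $p$ dividing $|\Gamma|$ there is $\n_p$ with $\|\n_p\|_1\le X$ whose character has order exactly $p$ on $\Gamma$. Select a maximal linearly independent subfamily of the $\n_p$. The lattice it spans has index $I\le X^N$ in its saturation. If $p$ was not selected, the character of $I\n_p$ has order prime to $p$ on $\Gamma$, so $p\mid I$. Hence the number $\nu$ of primes dividing $|\Gamma|$ is at most $N+N\log_2X$.

The point $\bzeta^{1+kb}$ is conjugate to $\bzeta$ as soon as $1+kb$ is prime to $|\Gamma|$. This excludes at most one class of $k$ modulo each of the $\nu$ primes. By Iwaniec's bound for Jacobsthal's function \cite{I}, there is $J\lesssim\nu^3$ such that any $J$ consecutive integers include one that is not excluded. Thus the non-zero polynomial $\prod_{j=1}^J\Phi(\bzeta^{1+jb}\z)$, of degree $J\omega$, vanishes on $\Gamma$. By independence of characters, two of its monomials agree on $\Gamma$. So $X<2J\omega\lesssim\omega\log^3(3X)$, and the lemma follows.
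\end{proof}

We may assume $\kappa\ge3$, and we set $A=\kappa+1$. By \eqref{AD} and Lemma \ref{torsion}, $1/\omega\lesssim\eta\log^\kappa(3\omega)$. If $\omega\le\eta^{-2}$, this gives $\log(2\omega)/\omega\lesssim\eta\log^A(2+1/\eta)$. Otherwise $\log(2\omega)/\omega\lesssim\omega^{-1/2}\le\eta$. \qed

\subsection{Proof of Corollary \ref{holder}}
By scaling and replacing $M$ by $M+1$, we may assume that $M\ge1$ and $\|M\|_p\le2$. Put $\Lambda=\eta^{\gamma-1}$ and $\rho=\eta M^p$. Then $M\rho^\gamma=\Lambda\rho$, so $Mr^\gamma\le\Lambda(r+\rho)$ for all $r\geq 0$. Lemma \ref{sandwich} gives $K(F,\eta)\lesssim\eta^\gamma+\sqrt{\eta\,\mathcal J(F_\0,\rho)}$, where
\[
\mathcal J(F_\0,\rho)\lesssim\int M(\x)^2\int_{\rho(\x)<r<C}r^{2\gamma-2}\,\d r\,\d\lambda(\x).
\]
For $\gamma<1/2$ this is $\lesssim_\gamma\int M^2\rho^{2\gamma-1}=\eta^{2\gamma-1}\int M^p$. For $\gamma\ge1/2$ we have $p\ge2$ and $\rho\ge\eta$, so it is $\lesssim\log(1/\eta)$ if $\gamma=1/2$, and $\lesssim_\gamma1$ if $\gamma>1/2$. The last assertion follows from Theorem \ref{upper}(i). \qed

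\section{Divisors of integer polynomials of small norm}\label{SecDiv}

In this section $0<\varepsilon\le\eta\le1/2$ and $\ell=\log(1/\varepsilon)$. We are given non-zero $Q_+,Q_-\in\Z[z_1,\dots,z_N]$, of degree at most $L$ in each variable, such that the functions $u_\pm=L^{-1}\log|Q_\pm|$ satisfy
\begin{equation}\label{pair}
u_++u_-\le2\eta+4\|\s\|_1\quad\text{on }\CN .
\end{equation}
In particular $0\le\int u_\pm\le2\eta$. Let $(Q,u)$ be either of the pairs $(Q_\pm,u_\pm)$. We show that $u$ is close in $L^1(\lambda)$ both to a function of small $H^{1/2}$ seminorm and to a function of small Lipschitz constant.

\subsection{The $H^{1/2}$ estimate}
We repeatedly use that, for $|a|\le1$ and $y>0$,
\begin{equation}\label{elem}
e^y|1-e^{-y}a|^2=|1-a|^2+e^y-1-|a|^2(1-e^{-y})\ge|1-a|^2+y^2 .
\end{equation}
The first lemma controls multiple roots. Estimates of this type go back to Schur and Szeg\H{o}; see also \cite{TV}.

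\begin{lemma}\label{mult}
Let $p(z)=b_dz^d+\dots+b_0\in\C[z]$ with $b_0b_d\ne0$, and put $H=\log\big(\max_{|z|=1}|p(z)|/\sqrt{|b_0b_d|}\big)$. The multiplicities $e_\alpha$ of the distinct roots $\alpha$ of $p$ satisfy $\sum_\alpha e_\alpha^2\lesssim dH$.
\end{lemma}

\begin{proof}
Assume $d\ge1$. Following Schur, let $p_1(z)=\prod_\alpha(z-\alpha/|\alpha|)^{e_\alpha}$. On the unit circle $|z-\alpha/|\alpha||\le|z-\alpha|/\sqrt{|\alpha|}$, so $H-\log|p_1|$ is non-negative there. Its mean is $H$. If $n$ roots of $p_1$, counted with multiplicity, lie within distance $y$ of a point $z$ of the circle, then \eqref{elem} and the maximum principle give
\[
2^n|p_1(z)|^2\le e^{dy}|p_1(e^{-y}z)|^2\le e^{dy+2H}.
\]
For each $\alpha$ take a closed arc of length $e_\alpha/(2d)$ containing $\alpha/|\alpha|$. Whenever two arcs meet, replace them by an arc containing both whose length is the sum of their lengths. We end with disjoint arcs $I$ of length $n_I/(2d)$, where $n_I$ is the sum of the multiplicities merged into $I$. On $I$ we have $H-\log|p_1|\ge\frac12(\log2-\frac12)n_I$. Integrating, $dH\gtrsim\sum_In_I^2\ge\sum_\alpha e_\alpha^2$.
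\end{proof}

\begin{lemma}\label{energy}
The function $v=P_\eta u_\0$ satisfies $\|u-v\|_1\le N\eta$ and $[v]^2\lesssim\eta\log(1/\eta)$.
\end{lemma}

\begin{proof}
Single out one variable $z=z_j$, and fix the others at a generic point $\z'$ of the polycircle. Then $Q$ becomes $q(z)=a\,z^{e_0}\prod_{i\ge1}(z-\alpha_i)^{e_i}$, with distinct non-zero $\alpha_i$. Let $\alpha_i^*$ be whichever of $\alpha_i$ and $1/\overline{\alpha_i}$ lies in the closed unit disc. For $|z|=1$,
\begin{equation}\label{logq}
\log|q(z)|=m(q)+\sum_{i\ge1}e_i\log|1-\alpha_i^*\overline z| .
\end{equation}
The Poisson operator $P_\eta^{(j)}$ in the variable $z_j$ replaces $\alpha_i^*$ by $e^{-\eta}\alpha_i^*$. So \eqref{elem} gives $u\le P^{(j)}_\eta u+\eta/2$. As $u$ and $P_\eta^{(j)}u$ have the same mean, $\|u-P_\eta^{(j)}u\|_1\le\eta$. The first assertion follows by telescoping.

Let $c_k$ be the Fourier coefficients of \eqref{logq}. Then
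\[
2\sum_{k\in\Z}|k|e^{-2\eta|k|}|c_k|^2=\sum_{k\ge1}\frac{e^{-2\eta k}}k\Big|\sum_{i\ge1}e_i(\alpha_i^*)^k\Big|^2=-\sum_{i,i'\ge1}e_ie_{i'}\log\big|1-e^{-2\eta}\alpha_i^*\overline{\alpha_{i'}^*}\big| .
\]
By \eqref{elem}, the modulus in the last sum is at least $\eta$, and also at least
\[
e^{-\eta}\big|1-\alpha_i^*\overline{\alpha_{i'}^*}\big|\ge\frac{e^{-\eta}|\alpha_i-\alpha_{i'}|}{\max\{1,|\alpha_i|\}\max\{1,|\alpha_{i'}|\}} .
\]
Use the first bound when $i=i'$ and the second when $i\ne i'$. With $\Theta=a^{2L}\prod_{i\ne i'}(\alpha_i-\alpha_{i'})^{e_ie_{i'}}$ we obtain
\begin{equation}\label{fibre}
2\sum_{k}|k|e^{-2\eta|k|}|c_k|^2\le\log(1/\eta)\sum_{i\ge1}e_i^2+\eta L^2+2L\,m(q)-\log|\Theta| .
\end{equation}

We claim that $\Theta$ is given by a non-zero element of $\Z[\z']$. Factor $Q=c(\z')z^{e_0}\prod_rR_r^{f_r}$ in $\Z[\z]$, where the $R_r$ are irreducible, pairwise coprime and prime to $z$, with degree $d_r\ge1$ and leading coefficient $a_r$ in $z$. Then
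\[
\Theta=\pm a^{2L}\prod_r\bigg(\frac{\operatorname{disc}R_r}{a_r^{2d_r-2}}\bigg)^{f_r^2}\prod_{r\ne r'}\bigg(\frac{\operatorname{Res}(R_r,R_{r'})}{a_r^{d_{r'}}a_{r'}^{d_r}}\bigg)^{f_rf_{r'}} .
\]
The exponent of $a_r$ in the denominator is at most $2Lf_r$, and $a=c\prod_ra_r^{f_r}$. This proves the claim.

Now average \eqref{fibre} over $\z'$. The mean of $\log|\Theta|$ is non-negative, and the mean of $m(q)$ is $m(Q)\le2\eta L$. To bound $\sum e_i^2$, apply Lemma \ref{mult} to $Q_+Q_-$ divided by a power of $z$. Its maximum on the circle is at most $e^{2\eta L}$, and its extreme coefficients are non-zero elements of $\Z[\z']$. So the mean of $H$ is at most $2\eta L$, and the mean of $\sum e_i^2$ is $O(\eta L^2)$. By Parseval's identity,
\[
\sum_\n|n_j|e^{-2\eta|n_j|}|\widehat{u_\0}(\n)|^2\lesssim\eta\log(1/\eta).
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{The Lipschitz estimate}

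\begin{lemma}\label{lip}
There is $g:\CN\to\R$ with $\Lip(g)\lesssim\ell$, $\|g-u\|_1\lesssim\ell\eta$, $[g_\0]\lesssim\ell\sqrt\eta$, and
\[
g(\z)\le\sup\{u(\z'):\dist(\z,\z')\le\varepsilon\}\quad\text{for all }\z .
\]
\end{lemma}

\begin{proof}
We work on $\C^N$, in the coordinates $\tau_j=\log z_j$. Fix a smooth radial probability density $\phi$ supported in the unit ball, and put $\phi_r=r^{-2N}\phi(\cdot/r)$ and $u^r=u*\phi_r$. Since $u$ is plurisubharmonic, $u^r\ge u$, and $u^r$ is non-decreasing and convex in $\log r$. Hence
\begin{equation}\label{convex}
0\le u^r-u^\varepsilon\le\log_2(r/\varepsilon)\,(u^{2r}-u^r)\qquad(r\ge\varepsilon).
\end{equation}
By Newton's theorem, $\phi_2-\phi_1$ is the Laplacian $\triangle k$ of a smooth function $k$ supported in the ball of radius $2$. Therefore
\begin{equation}\label{newton}
u^{2r}-u^r=\triangle u*\big(r^{2-2N}k(\cdot/r)\big).
\end{equation}

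\emph{Unit scale.} The function $2L\,\partial u/\partial\tau_j$ is a sum of at most $L$ terms $e^{\tau_j}/(e^{\tau_j}-\alpha)$. Each of them is $1$ or a translate of $1/(1-e^{-\tau_j})$, and so has bounded $L^1$ norm on unit discs. Thus $|\nabla u|$ has bounded integral on unit balls. Together with \eqref{convex} and \eqref{newton}, this shows that everywhere
\begin{equation}\label{unit}
|\nabla u^r|\lesssim1\quad(1\le r\le2),\qquad 0\le u^1-u^\varepsilon\lesssim\ell .
\end{equation}

\emph{Small scales.} Let $U=u_++u_--2\eta$, and define $\rho=\eta-U$ on $\T^N$. Then $\rho\ge\eta$ and $\int\rho\le3\eta$. Fix $\x\in\T^N$ with $\rho(\x)<\infty$. By \eqref{pair},
\begin{equation}\label{close}
0\le u^\varepsilon(\x)-u(\x)\le U^\varepsilon(\x)-U(\x)\lesssim\rho(\x).
\end{equation}
For $r\ge\rho(\x)$ we have $U(\x)\ge-r$, while $U\le Cr$ on the ball $B(\x,6r)$. By Jensen's formula, the measure $\triangle U$ has mass $O(r^{2N-1})$ on $B(\x,3r)$. Since $0\le\triangle u\le\triangle U$, identity \eqref{newton} gives
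\begin{equation}\label{dyadic}
u^{2r}-u^r\lesssim r,\qquad|\nabla(u^{2r}-u^r)|\lesssim1\qquad\text{on }B(\x,r).
\end{equation}
We deduce that, for a suitable $\Lambda=C\ell$ and all $\z$,
\begin{equation}\label{pointlip}
|u^\varepsilon(\z)-u^\varepsilon(\x)|\le\Lambda\big(\dist(\z,\x)+\rho(\x)\big).
\end{equation}
Indeed, put $r=\dist(\z,\x)+\rho(\x)$. If $r\ge1$, use \eqref{unit}. If $r<1$, sum the gradient bounds \eqref{dyadic} over the $O(\ell)$ scales $r,2r,4r,\ldots$ below $1$ and use \eqref{unit}. This gives $|\nabla u^r|\lesssim\ell$ on $B(\x,r)$. On the same ball $|u^r-u^\varepsilon|\lesssim\ell r$, by \eqref{convex} and \eqref{dyadic}. So \eqref{pointlip} holds.

\emph{Construction of $g$.} Put $g(\z)=\inf_{\z'}\{u^\varepsilon(\z')+\Lambda\dist(\z,\z')\}$, so that $g\le u^\varepsilon$. By \eqref{pointlip}, $g$ is finite and $\Lambda$-Lipschitz, and $g\ge u^\varepsilon-\Lambda\rho$ on $\T^N$. With \eqref{close} this gives $\|g-u\|_1\lesssim\ell\eta$. Finally, with $v$ as in Lemma \ref{energy}, inequality \eqref{interp2} gives $[g_\0]^2\lesssim\Lambda\|g-v\|_1+[v]^2\lesssim\ell^2\eta$.
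\end{proof}

\section{Sharpness: proofs of Theorems \ref{lower} and \ref{main}}

\subsection{Duality}
We use the following theorem of Qu and Yin \cite{QY}, proved earlier by Balla\"y \cite{Ba} in the semipositive case. Let $\overline{\mathcal N}$ be an adelic line bundle, with continuous metrics, on an integral projective variety over $\Q$. If the essential minimum of its height function is non-negative, then $\overline{\mathcal N}$ is pseudo-effective. This means that $\overline{\mathcal N}+\frac1k\overline{\mathcal B}$ is big for every big $\overline{\mathcal B}$ and every $k\ge1$.

\begin{lemma}\label{dual}
Let $\varphi:\CN\to\R$ be continuous, symmetric and compactly supported. Suppose that $h(\bxi)+\int\varphi\,\d\mu_S+c\ge0$ for all $\bxi$ outside a proper Zariski closed set. Then for each $c'>c$ there are $L\ge1$ and a non-zero $Q\in\Z[\z]$, of degree at most $L$ in each variable, with
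\[
L^{-1}\log|Q|\le\sum_j\log^+|z_j|+\varphi+c'\quad\text{on }\CN .
\]
\end{lemma}

\begin{proof}
Let $\overline{\mathcal N}_t$ be the bundle $\mathcal O(1,\dots,1)$ on $(\mathbb P^1)^N$ with its canonical metrics, the archimedean one multiplied by $e^{-\varphi-t}$. Its height function is $h(\bxi)+\int\varphi\,\d\mu_S+t$. The small sections of $L\overline{\mathcal N}_t$ are the integer polynomials of partial degrees at most $L$ that satisfy the required inequality with $t$ in place of $c'$. For large $b$ the bundle $\overline{\mathcal N}_{c+b}$ is big, since all such polynomials with coefficients bounded by $e^L$ are then small. By the theorem above,
\[
\overline{\mathcal N}_c+\tfrac1k\overline{\mathcal N}_{c+b}=\big(1+\tfrac1k\big)\overline{\mathcal N}_{c+b/(k+1)}
\]
is big. So some multiple of $\overline{\mathcal N}_{c+b/(k+1)}$ has a non-zero small section. Take $k$ large.
\end{proof}

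\subsection{Proof of Theorem \ref{lower}}
\subsubsection{Setup}
We may assume that $\int F=0$. Fix $E>\W(F,\eta)$ and put $f=\eta F/(4E)$. If $h_\D(\bxi)>2h(\bxi)+\eta$, then $h(\bxi)\le1$ and $\D(\bxi)$ is bounded in terms of $\eta$. By Northcott's theorem, such points lie in finitely many hypersurfaces $\z^\n=\text{const}$. For all other points $\E(F,\bxi)\le E(1+2h(\bxi)/\eta)$, that is,
\[
\Big|\int f\,\d\mu_S\Big|\le\frac\eta4+\frac{h(\bxi)}2 .
\]
Let $\varphi=f\cdot\max\{0,1-\|\s\|_1/R\}$, with $R$ so large that $|f-\varphi|\le\|\s\|_1/4$. By \eqref{radial}, Lemma \ref{dual} applies to both $\varphi$ and $-\varphi$, with $c=\eta/4$ and $c'=\eta$. Raising the resulting polynomials $Q_\pm$ to suitable powers, we may assume that they have the same $L$. Then $u_\pm=L^{-1}\log|Q_\pm|$ satisfy
\begin{equation}\label{trap}
u_\pm\le\pm f+\eta+2\|\s\|_1 .
\end{equation}
Adding these inequalities gives \eqref{pair}, so Section \ref{SecDiv} applies.

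\subsubsection{Proof of \eqref{low2}}
On $\T^N$ the function $f+\eta-u_+$ is non-negative and has mean at most $\eta$. So $\|f-u_+\|_1\le2\eta$. Lemma \ref{energy} provides a smooth $v$ with $\|f-v\|_1\lesssim\eta$ and $[v]^2\lesssim\eta\log(1/\eta)$. Multiply by $4E/\eta$ and let $E$ decrease to $\W(F,\eta)$.

\subsubsection{Proof of \eqref{low1}}
Let $g_\pm$ be the functions that Lemma \ref{lip} attaches to $u_\pm$. By \eqref{trap}, with $b=\osc(f,\varepsilon)+C\eta$,
\[
G^-:=g_+-b-2\|\s\|_1\ \le\ f\ \le\ -g_-+b+2\|\s\|_1=:G^+ .
\]
We have $\sqrt\eta\,[G_\0^\pm]+\eta\Lip(G^\pm)\lesssim\ell\eta$. Since $\int u_\pm\ge0$, we also have $\int(G^+-G^-)\le2b+C\ell\eta$. Thus $K(f,\eta)\lesssim\ell\eta+\osc(f,\varepsilon)$. Again multiply by $4E/\eta$ and let $E$ decrease to $\W(F,\eta)$. \qed

\subsection{Proof of Theorem \ref{main}}
Let $\eta\le1/2$. Given $\bxi$, apply Theorem \ref{upper} with $5\max\{\eta,h_\D(\bxi)\}$ in place of $\eta$. Since $K(F,\cdot)$ is admissible,
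\[
\E(F,\bxi)\lesssim\max\{1,h_\D(\bxi)/\eta\}\,\log^A(1/\eta)\,K(F,\eta).
\]
This is the upper bound. The lower bound is trivial if $K(F,1)=0$. Otherwise take $\varepsilon=\eta^{2/\gamma}$ in \eqref{low1}, where we may assume $\gamma\le1$. Then $\osc(F,\varepsilon)\lesssim_F\eta^2$, whereas $K(F,\eta)\ge\eta K(F,1)$. So for small $\eta$ the term $\osc(F,\varepsilon)$ is absorbed by the left side. \qed

\appendix

\section{The angular discrepancy}\label{AppA}
For $0<r\le1$ let
\[
\Delta_r(\bxi):=\sup_I\big|\mu_S\{\btheta\in I\}-\lambda(I)\big|,
\]
where $I\subset\T^N$ runs over products of intervals of length at most $r$. The usual angular discrepancy is $\Delta_1$. In \cite[Appendix A]{CD} it is shown that $\Delta_1\lesssim h_\D^{1/3}|\log h_\D|^{2(N-1)/3}$ for small $h_\D$, and it is asked whether the logarithm and the dependence on the generalized degree can be removed.

\begin{theorem}\label{disc}
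Let $0<r\le1$ and $0<\eta\le\min\{1/2,r^{N+1}\}$.
\begin{enumerate}
\item[(i)] If $h_\omega(\bxi)\le\eta$, then $\Delta_r(\bxi)\lesssim\sqrt{\eta\,r^{N-1}\log(2r^{N+1}/\eta)}$.
\item[(ii)] If $\Psi$ is admissible and $\Delta_r(\bxi)\le\Psi(h_\D(\bxi))$ for all $\bxi$, then $\Psi(\eta)\gtrsim\sqrt{\eta\,r^{N-1}/\log(1/\eta)}$.
\end{enumerate}
\end{theorem}

By (i) and Theorem \ref{upper}(ii), for every $0<\gamma<1/2$ we have
\[
\Delta_1(\bxi)\lesssim_\gamma\big(h(\bxi)+1/\delta(\bxi)\big)^\gamma .
\]
So the logarithm can be removed from the bound of \cite{CD}. The degree can be removed when the coordinates are multiplicatively independent, and the points $(\xi,\dots,\xi)$ show that some such condition is necessary. By (ii), no exponent above $1/2$ is possible. Part (i) also shows that the orbit equidistributes in all cubes of side much larger than $h_\omega(\bxi)^{1/(N+1)}$.

\begin{proof}
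(i) Let $F(\btheta,\s)$ be the indicator function of $\btheta\in I$, and put $a=\sqrt{\eta/r^{N-1}}\le r$. Apply Lemma \ref{sandwich} with $\Lambda=1/a$, taking $\rho=a$ within distance $a$ of $\partial I$ and $\rho=0$ elsewhere. Then $\int\rho\lesssim a^2r^{N-1}=\eta$. Only pairs at distance greater than $a$ contribute to $\mathcal J(F_\0,\rho)$. Moreover, translating $I$ by a distance $t$ changes it by a set of measure $O(r^{N-1}\min\{t,r\})$. Hence
\[
\mathcal J(F_\0,\rho)\lesssim r^{N-1}\int_a^\infty\frac{\min\{t,r\}}{t^2}\,\d t\lesssim r^{N-1}\log(2r/a),
\]
and Theorem \ref{upper}(i) gives the claim.

(ii) The symmetric function $F=\prod_j\max\{0,1-2|\theta_j|/r\}$, where $|\theta_j|\le1/2$, is an average of indicator functions of boxes with sides at most $r$. So $\W(F,\eta)\le\Psi(\eta)$. Also $\widehat{F_\0}(\n)\gtrsim r^N$ for $\|\n\|_\infty\le1/r$. For any smooth $v$, either $\|F_\0-v\|_1\gtrsim r^N\ge\sqrt{\eta r^{N-1}}$, or $|\widehat v(\n)|\gtrsim r^N$ for all these $\n$, in which case $[v]^2\gtrsim r^{N-1}$. Now use \eqref{low2}.
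\end{proof}

\section{Some auxiliary lemmas}\label{AppB}
For measurable $v:\T^N\to\R$ and $\rho:\T^N\to[0,\infty]$ put
\[
\mathcal J(v,\rho):=\iint_{\dist(\x,\x')>\max\{\rho(\x),\rho(\x')\}}\frac{|v(\x)-v(\x')|^2}{\dist(\x,\x')^{N+1}}\,\d\lambda(\x)\,\d\lambda(\x').
\]
It is a standard consequence of Parseval's identity that $\mathcal J(v,0)$ is comparable to $[v]^2$.

\begin{lemma}\label{interp}
Let $g:\T^N\to\R$ be $\Lambda$-Lipschitz. If $|g-v|\le\Lambda\rho$ almost everywhere, then $[g]^2\lesssim\Lambda^2\int\rho+\mathcal J(v,\rho)$. In particular, for every $v\in L^2(\T^N)$,
\begin{equation}\label{interp2}
[g]^2\lesssim\Lambda\|g-v\|_1+[v]^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the Lipschitz bound, the pairs with $\dist(\x,\x')\le\max\{\rho(\x),\rho(\x')\}$ contribute $O(\Lambda^2\int\rho)$ to $\mathcal J(g,0)$. For the other pairs use
\[
|g(\x)-g(\x')|^2\lesssim|v(\x)-v(\x')|^2+\Lambda^2\rho(\x)^2+\Lambda^2\rho(\x')^2,
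\]
and note that the integral of $\dist(\x,\cdot)^{-N-1}$ outside the ball of radius $\rho(\x)$ is $O(1/\rho(\x))$. For \eqref{interp2} take $\rho=|g-v|/\Lambda$.
\end{proof}

\begin{lemma}\label{sandwich}
Let $F$ be a bounded Borel function. Suppose that, for almost every $\x\in\T^N$, we have $|F(\z)-F(\x)|\le\Lambda(\dist(\z,\x)+\rho(\x))$ for all $\z\in\CN$. Then
\[
K(F,\eta)\lesssim\Lambda\Big(\eta+\int\rho\Big)+\sqrt{\eta\,\mathcal J(F_\0,\rho)} .
\]
\end{lemma}

\begin{proof}
The functions $G^\pm(\z)=\pm\sup_{\z'}\{\pm F(\z')-\Lambda\dist(\z,\z')\}$ are $\Lambda$-Lipschitz and satisfy $G^-\le F\le G^+$. On $\T^N$ we have $|G^\pm-F|\le\Lambda\rho$ almost everywhere. Insert them in \eqref{defK}, and use Lemma \ref{interp} and $\sqrt{\eta\int\rho}\le\eta+\int\rho$.
\end{proof}

\section{The logarithmic factor and Lehmer's problem}\label{AppC}
Let $\alpha\in\overline\Q^\times$ have degree $d$ and not be a root of unity. Dobrowolski \cite{Do} proved that $d\,h(\alpha)\gtrsim(\log\log3d/\log3d)^3$. To our knowledge this has been improved only in the constant.

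\begin{proposition}
Suppose that, for $N=2$, the bound $\E(F,\bxi)\lesssim K(F,h_\D(\bxi))$ holds for all $\bxi$ and all bounded H\"older continuous $F$. Then $d\,h(\alpha)\gtrsim1/\log(2d)$ for all $\alpha$ as above.
\end{proposition}

\begin{proof}
We make the usual reduction to the case where $\deg(\alpha^n)=d$ for all $n\ne0$: if $k=[\Q(\alpha):\Q(\alpha^n)]>1$, replace $\alpha$ by its relative norm, which has height $kh(\alpha)$ and degree at most $d/k$. Put $h=h(\alpha)$. By Dobrowolski's bound we may assume that $d$ is large and $d^{-3/2}\le h\le1/d$.

Choose a prime $p$ comparable to $h^{-1}\log(1/h)$ such that $\Q(\alpha)\cap\Q(\zeta)=\Q$, where $\zeta=e^{2\pi i/p}$. This is possible because at most $\log_2d$ primes fail the condition. Let $a=\lfloor\sqrt p\rfloor$ and $\bxi=(\alpha\zeta^a,\zeta)$, and let $\n\neq\0$. If $p\nmid an_1+n_2$, then $\deg(\bxi^\n)\ge p-1$. Otherwise, either $n_1=0$ and $\|\n\|_1\ge p$, or $\deg(\bxi^\n)=d$ and $\|\n\|_1\ge a$. As $p\le d^2$, we get $\D(\bxi)\gtrsim p$, and so $h_\D(\bxi)\lesssim h$.

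Let $F(\btheta,\s)$ be the cube root of the distance from $\btheta$ to the set of arguments of points of $S$. Since $|S|\le dp$, we have $\E(F,\bxi)=\int F\gtrsim(dp)^{-1/6}$. By Corollary \ref{holder}, $K(F,h_\D(\bxi))\lesssim h^{1/3}$. The hypothesis now gives $dph^2\gtrsim1$, that is, $dh\log(1/h)\gtrsim1$.
\end{proof}

\end{document}
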